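\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\supp}{\operatorname{supp}}

\title[Powers averaging by a single measure]{Powers averaging by a single generalized probability measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group $G$ act minimally on a compact Hausdorff space $X$. When $X$ is first countable, we prove that $C(X)\rtimes_\lambda G$ is simple if and only if the powers of a single generalized probability measure average every element, in norm, to a scalar. This strengthens the generalized Powers averaging theorem of Amrutam and Ursu and answers a question that they left open. Without first countability the answer is negative, already for a free action of $\Z$ on a space of weight $\aleph_1$. For metrizable $X$ we determine the possible limits up to equivalence: a quasi-invariant measure class contains one exactly when it is ergodic and almost every stabilizer is C*-simple. We also decide which invariant, conformal and Dirac measures are themselves limits.
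\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Averaging has been a basic tool for proving simplicity of reduced C*-algebras since the work of Powers on free groups \cite{Pow75}. Amrutam and Ursu \cite{AU22} found the form that it takes for crossed products of minimal actions. They left open whether their averages can be obtained by iterating one fixed measure. In this paper, we settle that question and describe the states which arise as limits.

We begin with the group case. Let $G$ be a countable discrete group, $P(G)$ its set of probability measures, and $P_f(G)$ the finitely supported ones. These act on $C^*_\lambda(G)$ by averaging conjugates. Haagerup \cite[Theorem~4.5]{Haa16} and Kennedy \cite[Theorem~6.3]{Ken20} proved that $G$ is C*-simple if and only if the canonical trace $\tau(a)$ lies in the norm closure of $\{ma : m\in P_f(G)\}$ for every $a\in C^*_\lambda(G)$. Hartman and Kalantar \cite{HK23} then showed that one $m\in P(G)$ can be chosen with $m^na\to\tau(a)$ for all $a$. Thus C*-simplicity is characterized by uniqueness of a stationary state.

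Now let $G$ act minimally on a compact Hausdorff space $X$, and let $\bE:C(X)\rtimes_\lambda G\to C(X)$ be the canonical expectation. Following \cite{AU22}, a \emph{generalized probability measure} is a formal sum $\mu=\sum_i f_is_if_i$, where $s_i\in G$, $f_i\in C(X)_+$, and $\sum_i f_i^2=1$ in norm. It acts on the crossed product by
\[
\mu a=\sum_i f_i\lambda_{s_i}a\lambda_{s_i}^*f_i .
\]
We write $P(G,C(X))$ for the set of these measures and $P_f(G,C(X))$ for the finite sums. The main theorem of Amrutam and Ursu \cite[Theorem~1.2]{AU22} says that $C(X)\rtimes_\lambda G$ is simple if and only if
\begin{equation}\label{eq:AU}
\nu(\bE(a))\in\overline{\{\mu a:\mu\in P_f(G,C(X))\}}
\end{equation}
for every $a\in C(X)\rtimes_\lambda G$ and every probability measure $\nu\in P(X)$. In the simple case they also found a single $\mu$ with $\mu^na\to0$ on $\ker\bE$ \cite[Theorem~1.3]{AU22}. This does not control $\mu$ on $C(X)$, and so it does not give a unique stationary state. After \cite[Corollary~1.4]{AU22}, they raise the problem of strengthening \eqref{eq:AU} as follows.

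\begin{definition}
We say that $\mu\in P(G,C(X))$ \emph{averages to} $\nu\in P(X)$ if
\[
\norm{\mu^na-\nu(\bE(a))1}\longrightarrow0\qquad\text{for every }a\in C(X)\rtimes_\lambda G.
\]
\end{definition}

Generalized Powers averaging has since been extended to \'etale groupoids \cite{KKLRU21}, to actions on $C(X)$-algebras \cite{AHS23}, and to noncommutative coefficients \cite{AKN26}. In another direction, Hartman and Kalantar \cite{HK26} used the measure from \cite{AU22} to show that simplicity forces some stabilizer $G_x$ to have trivial amenable radical. Bray and Kennedy \cite{BK26}, and independently Boldrini (see \cite{Bol26}), proved that simplicity is in fact equivalent to C*-simplicity of some stabilizer. As far as we know, the single-measure problem has remained open. Our first result solves it for first countable spaces, and in particular for metrizable ones.

\begin{theorem}\label{thm:main}
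Let $G$ be a countable discrete group acting minimally on a first countable compact Hausdorff space $X$. The following are equivalent:
\begin{enumerate}
\item $C(X)\rtimes_\lambda G$ is simple.
\item Some $\mu\in P(G,C(X))$ averages to some $\nu\in P(X)$.
\item Some $\mu\in P(G,C(X))$ has exactly one stationary state on $C(X)\rtimes_\lambda G$.
\end{enumerate}
In (2), we may take $\mu$ to have full support and $\nu$ to lie in any given nonempty weak*-open subset of $P(X)$.
\end{theorem}

The last assertion shows that this contains \eqref{eq:AU}; see Remark~\ref{rem:general}. Since \eqref{eq:AU} holds for every $\nu$, one would next like to know which $\nu$ can be reached by a single measure. When $\mu$ has full support, its limit is quasi-invariant. The following theorem lists all the measure classes that occur.

\begin{theorem}\label{thm:classes}
Let $G$ be a countable discrete group acting minimally on a compact metrizable space $X$, and let $\nu\in P(X)$ be quasi-invariant. The following are equivalent:
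\begin{enumerate}
\item $\nu$ is ergodic, and $G_x$ is C*-simple for $\nu$-almost every $x$.
\item Some $\mu\in P(G,C(X))$ averages to a measure equivalent to $\nu$.
\item For every $\eps>0$, some $\mu\in P(G,C(X))$ of full support averages to a measure $\nu'$ equivalent to $\nu$ with $\norm{\nu'-\nu}<\eps$.
\end{enumerate}
\end{theorem}

Here $\norm{\cdot}$ is the total variation norm, and the trivial group counts as C*-simple. In particular, for a free action every ergodic class occurs. It is not always possible to take $\nu'=\nu$. When the Radon--Nikodym derivatives are continuous, we can say exactly when it is.

\begin{theorem}\label{thm:conformal}
Let $G$ be a countable discrete group acting minimally on a compact metrizable space $X$. Let $\nu\in P(X)$ be quasi-invariant, and assume that $D_s=d(s\nu)/d\nu$ is continuous for all $s\in G$. The following are equivalent:
\begin{enumerate}
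\item Some $\mu\in P(G,C(X))$ averages to $\nu$.
\item $G_x$ is C*-simple for $\nu$-almost every $x$, and $\nu$ is the only $\eta\in P(X)$ with $s\eta=D_s\eta$ for all $s\in G$.
\end{enumerate}
In (1), we may take $\mu$ to have full support.
\end{theorem}

For invariant $\nu$, this says that the trace $\nu\circ\bE$ is a limit if and only if $\nu$ is the only invariant probability measure and almost every stabilizer is C*-simple. Thus, for a free minimal action of $\Z$ which is not uniquely ergodic, no invariant measure is a limit, although every ergodic one is equivalent to a limit. Dirac masses also admit an exact answer, and here a finite sum is often enough.

\begin{theorem}\label{thm:dirac}
Let $G$ be a countable discrete group acting minimally on a compact metrizable space $X$, and let $x\in X$. Some $\mu\in P(G,C(X))$ averages to $\delta_x$ if and only if $G_x$ is C*-simple. If $G_x$ is trivial and a finite set $S$ generates $G$ as a semigroup, then $\mu$ can be taken to have $|S|+1$ terms. If $G_x$ is trivial and $G=\Z$, two terms suffice.
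\end{theorem}

For a general measure with discontinuous Radon--Nikodym derivatives, we decide only whether its class contains a limit, and not whether it is one.

Finally, the problem in \cite{AU22} was posed for all compact Hausdorff spaces. In that generality the answer is negative, and the countability assumption in Theorem~\ref{thm:main} cannot be relaxed even to the next cardinal.

\begin{theorem}\label{thm:counter}
In each of the following cases, every $\mu\in P(G,C(X))$ has more than one stationary measure on $X$, and hence more than one stationary state on $C(X)\rtimes_\lambda G$.
\begin{enumerate}
\item $G$ is any countable discrete group, and $X$ is any infinite, minimal, extremally disconnected $G$-space.
\item $G=\Z$, and $X$ is a certain free minimal $\Z$-space of weight $\aleph_1$.
\end{enumerate}
\end{theorem}

The crossed product is simple in (2). It is also simple in (1) whenever the action is free, for example when $X$ is the Furstenberg boundary of a nontrivial C*-simple group.

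\section{Localizing generalized probability measures}

Throughout, $G$ is a countable discrete group, $X$ is a minimal compact Hausdorff $G$-space, and $A=C(X)\rtimes_\lambda G$. We write $s\cdot a=\lambda_sa\lambda_s^*$, so that $(s\cdot f)(x)=f(s^{-1}x)$ for $f\in C(X)$. All measures on $X$ are Radon.

Generalized probability measures act on $A$ by unital completely positive maps commuting with $\bE$. They include $P(G)$, and they are closed under composition and countable convex combinations \cite[Section~2]{AU22}. For $\mu=\sum_if_is_if_i$ and $x\in X$, define $\mu[x]\in P(G)$ by $\mu[x](s)=\sum_{s_i=s}f_i(x)^2$. Then
\[
(\mu f)(x)=\sum_{s\in G}\mu[x](s)f(s^{-1}x)\qquad(f\in C(X)),
\]
and we use the same formula for bounded Borel $f$. We write $\psi\mu=\psi\circ\mu$ for a state or measure $\psi$, and call $\psi$ \emph{stationary} if $\psi\mu=\psi$. Stationary measures exist by the Markov--Kakutani theorem. If $\mu$ averages to $\nu$, then $\nu$ is the only stationary probability measure and $\nu\circ\bE$ is the only stationary state.

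The measure $\mu$ has \emph{full support} if $c_s=\inf_x\mu[x](s)>0$ for all $s$. Every stationary $\nu$ then satisfies $\nu\geq c_s\,s^{-1}\nu$, and so is quasi-invariant.

We will twice use the following case of the Cauchy--Schwarz inequality. If $\Phi$ is a completely positive contraction and $0\leq h\leq1$, then
\begin{equation}\label{eq:CS}
\max\{\norm{\Phi(ha)},\norm{\Phi(ah)}\}\leq\norm{\Phi(h)}^{1/2}\norm{a}.
\end{equation}

Given $x\in X$, represent $A$ on $\ell^2(G)$ using the orbit of $x$, and compress to $\ell^2(G_x)$. This gives a unital completely positive map
\[
\bE_x:A\to C^*_\lambda(G_x)\subseteq A,\qquad \bE_x(f\lambda_t)=f(x)1_{G_x}(t)\lambda_t .
\]
Checking on the elements $f\lambda_t$, we obtain
\begin{equation}\label{eq:Ex}
\begin{aligned}
\bE_x(faf)&=f(x)^2\bE_x(a),&\qquad \bE_x(s\cdot a)&=s\cdot\bE_{s^{-1}x}(a),\\
\tau(\bE_x(a))&=\bE(a)(x),& \bE_x(\mu a)&=\bE_x(\mu[x]a).
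\end{aligned}
\end{equation}
The map $\bE_x$ computes the norm near $x$ in the following sense (compare \cite{CN22}).

\begin{lemma}\label{lem:local}
Let $b\in A$ and $\norm{\bE_x(b)}<\eps$. There is $g\in C(X)$ with $0\leq g\leq1$, equal to $1$ near $x$, such that $\norm{gbg}<\eps$. In particular, the set $\{y:\norm{\bE_y(b)}<\eps\}$ is open.
\end{lemma}

\begin{proof}
Let $3\delta=\eps-\norm{\bE_x(b)}$, and choose a finite sum $b_0=\sum_{t\in F}h_t\lambda_t$ with $\norm{b-b_0}<\delta$. Take a neighbourhood $V$ of $x$ such that $tV\cap V=\emptyset$ for $t\in F\setminus G_x$ and $\sum_t\sup_V|h_t-h_t(x)|<\delta$. Let $0\leq g\leq1$ vanish outside $V$ and equal $1$ near $x$. Then $g\lambda_tg=0$ for $t\in F\setminus G_x$, so $\norm{gb_0g-g\bE_x(b_0)g}<\delta$. Hence $\norm{gbg}<\norm{\bE_x(b)}+3\delta=\eps$. Finally, $\bE_y(b)=\bE_y(gbg)$ whenever $g(y)=1$.
\end{proof}

Given $b_1,\dots,b_r\in A$ and $\eps>0$, call $m\in P_f(G)$ \emph{good at $x$} if $\norm{\bE_x(mb_j)}<\eps$ for all $j$. This is an open condition on $x$. The next lemma refines the partition of unity argument in \cite[Section~3]{AU22}. It lets us prescribe an average on part of $X$ while keeping a norm estimate on all of it.

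\begin{lemma}\label{lem:patch}
Let $C_1,\dots,C_N\subseteq X$ be disjoint nonempty compact sets, with $N\geq1$, and assume that $m_l\in P_f(G)$ is good at every point of $C_l$. There is $\sigma\in P_f(G,C(X))$ such that $\norm{\sigma b_j}<\eps$ for all $j$ and $\sigma[x]=m_l$ for all $x\in C_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ex}, if $m$ is good at $s^{-1}x$, then $\delta_sm$ is good at $x$. Since $m_1$ is good on a nonempty open set, minimality provides for every $x\in X$ a measure $m^x$ which is good at $x$. Take $m^x=m_l$ when $x\in C_l$. By Lemma~\ref{lem:local}, there are an open neighbourhood $U_x$ of $x$ and elements $c_{x,j}\in A$ of norm less than $\eps$ such that
\[
f(m^xb_j)f=fc_{x,j}f\qquad\text{whenever $f\in C(X)$ vanishes outside }U_x.
\]
Shrink $U_x$ so that it misses every $C_l$ not containing $x$. Choose a finite subcover $(U_{x_i})$ and a subordinate partition of unity $(f_i^2)$ with $f_i\geq0$, and put $\sigma=\sum_if_im^{x_i}f_i$. The map $(c_i)\mapsto\sum_if_ic_if_i$ is unital and completely positive, so
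\[
\norm{\sigma b_j}=\Big\|\sum_if_ic_{x_i,j}f_i\Big\|<\eps.
\]
If $x\in C_l$ and $f_i(x)\neq0$, then $x_i\in C_l$. Hence $\sigma[x]=m_l$.
\end{proof}

We turn to the obstruction coming from stabilizers. Let $\partial H$ denote the Furstenberg boundary of a group $H$. The weak*-closure of the orbit of any probability measure on $\partial H$ contains all Dirac masses. Point stabilizers of $\partial H$ are amenable \cite[Proposition~2.7]{BKKO17}, and $H$ is C*-simple if and only if it acts topologically freely on $\partial H$ \cite[Theorem~1.5]{KK17}. The following is a variant of an argument from \cite{Haa16}.

\begin{lemma}\label{lem:zeroone}
Let $F\subseteq H\setminus\{e\}$ be finite and $b=\sum_{t\in F}\lambda_t$. If every point of $\partial H$ is fixed by an element of $F$, then $\norm{kb}\geq1$ for all $k\in P_f(H)$. Otherwise, $\inf_{k\in P_f(H)}\norm{kb}=0$.
\end{lemma}

\begin{proof}
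For $z\in\partial H$, amenability of $H_z$ gives a state $\lambda_t\mapsto1_{H_z}(t)$ on $C^*_\lambda(H)$. Its value at $kb$ is $\sum_sk(s)|F\cap H_{s^{-1}z}|$, which proves the first claim.

Suppose that no element of $F$ fixes $z$. Choose $g\in C(\partial H)$ with $0\leq g\leq1$, $g(z)=1$, and $gbg=0$ in $C(\partial H)\rtimes_\lambda H$. For each $\eta\in P(\partial H)$ we have $\inf_s\eta(s\cdot(1-g))=0$. By the minimax theorem, for any $\delta>0$ there is $k\in P_f(H)$ with $\norm{k(1-g)}<\delta$. Since $b=(1-g)b+gb(1-g)$, \eqref{eq:CS} gives $\norm{kb}\leq2\sqrt\delta\norm{b}$.
\end{proof}

The conclusion of the next proposition, with ``has trivial amenable radical'' in place of ``is C*-simple'', is proved in \cite{HK26}. We combine their use of stationarity with the sets $W_F$ below, which come from \cite{BK26}. See also \cite{AK26} on invariant random subgroups of C*-simple groups.

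\begin{prop}\label{prop:necessary}
Let $\mu\in P(G,C(X))$ satisfy $\mu^n\lambda_t\to0$ for all $t\neq e$, and let $\nu\in P(X)$ be stationary. Then $G_x$ is C*-simple for $\nu$-almost every $x$.
\end{prop}

\begin{proof}
Fix a finite set $F\subseteq G\setminus\{e\}$ and put $b=\sum_{t\in F}\lambda_t$. Let $W_F$ be the set of $x\in X$ such that every point of $\partial G_x$ is fixed by an element of $F\cap G_x$. By Lemma~\ref{lem:zeroone}, its complement is the union of the sets
\[
\{x:\supp k\subseteq G_x\text{ and }\norm{\bE_x(kb)}<1\}
\]
over all $k\in P_f(G)$ with rational weights. Hence $W_F$ is Borel by Lemma~\ref{lem:local}.

Let $x\in X$, let $\Lambda\leq G_x$ be the stabilizer of a point of $\partial G_x$, and let $\omega$ be the state $\lambda_t\mapsto1_\Lambda(t)$ on $C^*_\lambda(G_x)$. For $s\in G$, conjugation identifies $G_x$ with $G_{s^{-1}x}$, so $s^{-1}\Lambda s$ is the stabilizer of a point of $\partial G_{s^{-1}x}$. It therefore meets $F$ whenever $s^{-1}x\in W_F$. By \eqref{eq:Ex},
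\[
\norm{\mu^nb}\geq\omega(\bE_x(\mu^nb))=\sum_s\mu^n[x](s)\,|F\cap s^{-1}\Lambda s|\geq(\mu^n1_{W_F})(x).
\]
Integrating gives $\nu(W_F)\leq\norm{\mu^nb}\to0$.

If $G_x$ is not C*-simple, then some $t\in G_x\setminus\{e\}$ fixes a nonempty open subset of $\partial G_x$ pointwise. Finitely many translates of this set cover $\partial G_x$, so $x\in W_F$ for a finite set $F$ of conjugates of $t$. Since there are only countably many $F$, we are done.
\end{proof}

\section{Proof of averaging by a single measure}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:classes}. There are three steps. We first find a random walk along orbits, with Borel transition probabilities, which converges to $\nu$. We then replace it by finite generalized measures which average in two senses at once: in the norm of $A$, and in total variation on measures $\eta\ll\nu$. Finally we sum these into one measure. The convergence in total variation is what keeps the limit in the class of $\nu$.

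The first step is the Metropolis construction.

\begin{lemma}\label{lem:metropolis}
Let $X$ be metrizable, and let $\nu\in P(X)$ be quasi-invariant and ergodic. There is a Borel map $x\mapsto Q[x]\in P(G)$ whose operator $(Qf)(x)=\sum_sQ[x](s)f(s^{-1}x)$ satisfies $Q^nf\to\nu(f)$ in $L^1(\nu)$ for every bounded Borel $f$, and $\norm{\eta Q^n-\nu}\to0$ for every probability measure $\eta\ll\nu$.
\end{lemma}

\begin{proof}
Fix a symmetric $m\in P(G)$ of full support and positive Borel versions $D_s$ of $d(s\nu)/d\nu$. Put
\[
Q'f=f+\sum_sm(s)\min(1,D_s)(s\cdot f-f),\qquad Q=\tfrac12(1+Q').
\]
Both are Markov operators of the stated form. The measure $\rho_s=\nu\wedge s\nu$ is equivalent to $\nu$, and $s^{-1}\rho_s=\rho_{s^{-1}}$. A change of variables gives
\[
\langle f-Q'f,g\rangle_{L^2(\nu)}=\frac12\sum_sm(s)\int(f-s\cdot f)\overline{(g-s\cdot g)}\,d\rho_s.
\]
Thus $Q'$ is symmetric and preserves $\nu$, so it is a contraction on $L^1(\nu)$ and $L^2(\nu)$. The same formula shows that its fixed vectors in $L^2(\nu)$ are $G$-invariant, hence constant. Since $0\leq Q\leq1$ on $L^2(\nu)$, the spectral theorem gives $Q^nf\to\nu(f)$ in $L^2(\nu)$. By density, this holds in $L^1(\nu)$ for all $f\in L^1(\nu)$. Finally, $(f\nu)Q^n=(Q^nf)\nu$ by symmetry.
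\end{proof}

\begin{prop}\label{prop:twosided}
Let $X$ be metrizable, and let $\nu\in P(X)$ be quasi-invariant and ergodic, with $G_x$ C*-simple almost everywhere. There is a sequence $(\sigma_j)$ in $P_f(G,C(X))$ such that
\[
\norm{\sigma_ja-\nu(\bE(a))}\to0\qquad\text{and}\qquad\norm{\eta\sigma_j-\nu}\to0
\]
for every $a\in A$ and every probability measure $\eta\ll\nu$.
\end{prop}

\begin{proof}
Both $A$ and $L^1(\nu)$ are separable. It therefore suffices, given $a_1,\dots,a_r\in A$, probability measures $\eta_1,\dots,\eta_r\ll\nu$, and $\eps>0$, to find one $\sigma$ for which all the corresponding norms are at most $4\eps$. Put $b_j=a_j-\nu(\bE(a_j))$. Choose $0<\delta<1$ such that $\nu(B)<\delta$ implies $\eta_j(B)<\eps$ for all $j$.

By Lemma~\ref{lem:metropolis}, there is $n$ such that $\norm{\eta_jQ^n-\nu}<\eps$ for all $j$, and there is a Borel set $B$ with $\nu(B)>1-\delta$ on which $|Q^n\bE(b_j)|<\eps$ for all $j$. After removing a null set, $G_x$ is C*-simple for all $x\in B$. Let $x\mapsto q_x\in P(G)$ be a Borel map defining $Q^n$.

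For $k,q\in P_f(G)$ with rational weights, consider the Borel set
\[
B_{k,q}=\{x:\supp k\subseteq G_x,\ \norm{q-q_x}_1<\eps,\text{ and $kq$ is good at }x\}.
\]
We claim that these sets cover $B$. For $x\in B$, the element $c_j=\bE_x(q_xb_j)$ of $C^*_\lambda(G_x)$ has trace $(Q^n\bE(b_j))(x)$, of modulus less than $\eps$. Applying the theorem of Haagerup and Kennedy in $G_x$ to one element after another, we find $k\in P_f(G_x)$ with $\norm{kc_j}<\eps$ for all $j$. By \eqref{eq:Ex}, $kc_j=\bE_x(kq_xb_j)$. The claim follows by approximating $k$ and $q_x$ by finitely supported measures with rational weights.

By inner regularity, there are finitely many disjoint nonempty compact sets $C_l\subseteq B_{k_l,q_l}$ whose union $C$ has $\nu(C)>1-\delta$. Lemma~\ref{lem:patch} gives $\sigma\in P_f(G,C(X))$ with $\norm{\sigma b_j}<\eps$ and $\sigma[x]=k_lq_l$ on $C_l$. The measure $k_l$ is supported on elements fixing each $x\in C_l$, so for bounded Borel $f$ we have
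\[
(\sigma f)(x)=\sum_sq_l(s)f(s^{-1}x)\qquad(x\in C_l).
\]
Hence $|\sigma f-Q^nf|\leq\eps\norm{f}_\infty$ on $C$, and
\[
\norm{\eta_j\sigma-\nu}\leq\eps+2\eta_j(X\setminus C)+\norm{\eta_jQ^n-\nu}<4\eps.\qedhere
\]
\end{proof}

The idea of summing a rapidly improving sequence of averages goes back to Kaimanovich--Vershik \cite{KV83} and Rosenblatt \cite{Ros81}, and is used in \cite{HK23,AU22}. To keep track of the limit, we compare the sum with operators that restart from $\nu$ with positive probability.

\begin{prop}\label{prop:sum}
Let $X$ be metrizable, let $\nu\in P(X)$, and let $(\sigma_j)$ be a sequence in $P(G,C(X))$ with $\sigma_ja\to\nu(\bE(a))$ for all $a\in A$. Let $\mu_0\in P(G,C(X))$ and $0<\eps<1$. There are terms $\mu_1,\mu_2,\dots$ of the sequence $(\sigma_j)$ such that
\[
\mu=\eps\mu_0+(1-\eps)\sum_{l\geq1}2^{-l}\mu_l
\]
averages to some $\nu'\in P(X)$. If moreover $\nu$ is quasi-invariant and $\norm{\eta\sigma_j-\nu}\to0$ for all probability measures $\eta\ll\nu$, then we can arrange that $\nu'\ll\nu$ and $\norm{\nu'-\nu}\leq3\eps$.
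\end{prop}

\begin{proof}
Let $\Pi a=\nu(\bE(a))1$ and $\beta_l=(1-\eps)2^{-l}$. Once $\mu_1,\dots,\mu_l$ are chosen, put
\[
R_l=\eps\mu_0+\sum_{i=1}^l\beta_i\mu_i,\qquad T_l=R_l+\beta_l\Pi,\qquad \nu_l=\beta_l\sum_{i\geq0}\nu R_l^i.
\]
Since $R_l1=1-\beta_l$, the map $T_l$ is unital and completely positive, and $\nu_l\in P(X)$. From $T_l\Pi=\Pi$ we obtain $T_l^n=R_l^n+\beta_l\sum_{i<n}\Pi R_l^i$. Therefore
\begin{equation}\label{eq:restart}
\norm{T_l^na-\nu_l(\bE(a))}\leq2(1-\beta_l)^n\norm{a}\qquad(a\in A,\ n\geq0).
\end{equation}

Suppose that $\mu_1,\dots,\mu_{l-1}$ are fixed, and let $\mu_l=\sigma_j$ with $j\to\infty$. As $T_l=T_{l-1}+\beta_l(\mu_l-\Pi)$, we have $T_l^na\to T_{l-1}^na$ for each $n$ and $a$. The bound \eqref{eq:restart} does not depend on $j$, so this convergence is uniform in $n$. Thus, having fixed a dense sequence $(a_i)$ in $A$, we can choose $\mu_l$ with
\[
\sup_n\norm{T_l^na_i-T_{l-1}^na_i}<2^{-l}\qquad(i\leq l).
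\]
Now $\norm{T_l-\mu}\leq2\beta_l\to0$. Telescoping gives $\norm{\mu^na_i-T_l^na_i}\leq2^{-l}$ for all $n$ and all $l\geq i$. By \eqref{eq:restart},
\[
\limsup_n\norm{\mu^na_i-\nu_l(\bE(a_i))}\leq2^{-l}\qquad(l\geq i).
\]
So $(\mu^na_i)_n$ is Cauchy and converges to $\lim_l\nu_l(\bE(a_i))$. By density, $(\nu_l)$ has a weak* limit $\nu'$, and $\mu$ averages to $\nu'$.

Under the additional assumption, all the operators above act contractively on the right on the Banach space of measures $\eta\ll\nu$, and $\nu_l\ll\nu$. When $\mu_l=\sigma_j$ and $j\to\infty$, we have $T_l\to T_{l-1}$ strongly on this space. Also $\norm{\nu T_l^n-\nu_l}\leq2(1-\beta_l)^n$ by \eqref{eq:restart}. It follows that $\norm{\nu_l-\nu_{l-1}}\to0$ as $j\to\infty$, so we may also require $\norm{\nu_l-\nu_{l-1}}<2^{-l}\eps$. Then $\nu_l\to\nu'$ in norm, whence $\nu'\ll\nu$. Since $\nu_0\geq(1-\eps)\nu$, we have $\norm{\nu_0-\nu}\leq2\eps$, and so $\norm{\nu'-\nu}\leq3\eps$.
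\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
$(1)\implies(3)$ Apply Proposition~\ref{prop:sum} to the sequence from Proposition~\ref{prop:twosided}, with $\mu_0\in P(G)$ of full support. The resulting $\mu$ has full support, so its limit $\nu'$ is quasi-invariant. As $\nu'\ll\nu$ and $\nu$ is ergodic, the two measures are equivalent. We can make $\norm{\nu'-\nu}$ as small as we like.

$(3)\implies(2)$ This is immediate.

$(2)\implies(1)$ Condition (1) depends only on the class of $\nu$, so assume that $\mu$ averages to $\nu$. If $B$ is an invariant Borel set, then $\mu(1_Bf)=1_B\mu f$, so the restriction of $\nu$ to $B$ is stationary. By uniqueness, $\nu(B)\in\{0,1\}$. The statement on stabilizers is Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\implies(2)$ There is a point $x$ with $G_x$ C*-simple. This is the theorem of Bray--Kennedy and Boldrini, and it also follows by applying Proposition~\ref{prop:necessary} to the measure from \cite[Theorem~1.3]{AU22}. Since $Gx$ is dense, the given open subset of $P(X)$ contains a measure $\nu_0$ which is carried by $Gx$ and gives positive mass to each of its points.

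By first countability, some $h\in C(X)$ vanishes exactly at $x$. The translates of $h$ generate a unital C*-subalgebra $C(Y)$, where $\pi:X\to Y$ is a metrizable factor. We have $\pi^{-1}(\pi(sx))=\{sx\}$ for all $s$. In particular $G_{\pi(x)}=G_x$, and every probability measure carried by $\pi(Gx)$ has a unique lift to $X$. Lifting preserves total variation distance. Now apply Theorem~\ref{thm:classes} to $\pi_*\nu_0$. We obtain $\mu\in P(G,C(Y))$ of full support which, on $C(Y)\rtimes_\lambda G\subseteq A$, averages to $\pi_*\nu$. Here $\nu$ is carried by $Gx$ and is so close to $\nu_0$ that it lies in the given open set.

For any sequence $(x_n)$ in $X$, every weak* cluster point of $(\delta_{x_n}\mu^n)$ is a lift of $\pi_*\nu$, and so equals $\nu$. Hence $\mu^nf\to\nu(f)$ uniformly for each $f\in C(X)$. For $t\neq e$, the inequality of \cite[Lemma~4.1]{AU22}, valid for all generalized probability measures, gives
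\[
\norm{\mu^n(f\lambda_t)}\leq\norm{f}\norm{\mu^n\lambda_t}\longrightarrow0.
\]
By linearity and density, $\mu$ averages to $\nu$ on $A$.

$(2)\implies(3)$ The only stationary state is $\nu\circ\bE$.

$(3)\implies(1)$ Take a stationary $\nu\in P(X)$. Then $\nu\circ\bE$ is the unique stationary state. If $J$ is a proper closed ideal, the states vanishing on $J$ form a nonempty compact convex set preserved by $\mu$. This set contains a stationary state, so $\nu\circ\bE$ vanishes on $J$. For positive $a\in J$, we get $\nu(s\cdot\bE(a))=0$ for all $s\in G$. Minimality forces $\bE(a)=0$, and so $a=0$.
\end{proof}

\begin{remark}\label{rem:general}
Suppose that $A$ is simple, with no countability assumption on $X$, and let $B\subseteq A$ be separable. Take $x$ as in the last proof, and choose a metrizable factor $\pi:X\to Y$ with $\bE(B)\subseteq C(Y)$ and $G_{\pi(x)}=G_x$. The same argument gives $\mu$ of full support with $\mu^na\to\nu(\bE(a))$ for all $a\in B+\ker\bE$, where $\nu$ is carried by $Gx$ and lies in any given nonempty weak*-open set. This recovers \eqref{eq:AU}. Indeed, $\mu^n$ is approximated in operator norm by finite sums, obtained by replacing a tail $\sum f_is_if_i$ with the single term $\sqrt r\,e\sqrt r$, where $r=\sum f_i^2$.
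\end{remark}

\section{Prescribing the limit exactly}

In this section $X$ is metrizable. By Proposition~\ref{prop:sum}, to obtain the limit $\nu$ itself we need averages which preserve $\nu$ exactly.

Let $\nu$ and $D_s$ be as in Theorem~\ref{thm:conformal}. By minimality, $\nu$ has full support, so an inequality between continuous functions which holds almost everywhere holds everywhere. Put $L_sg=D_s\,(s\cdot g)$ for $g\in C(X)$, so that $s(g\nu)=(L_sg)\nu$. Then $L$ is a representation of $G$ by positive operators, and $D_s>0$. Call a finite positive measure $\eta$ \emph{conformal} if $s\eta=D_s\eta$ for all $s$, or equivalently if $\eta\circ L_s=\eta$ for all $s$.

A \emph{kernel} is a finite formal sum $K=\sum_if_is_if_i$ with $f_i\in C(X)_+$ and no normalization. Kernels act on $A$ by completely positive maps, and are closed under composition. Put $\widehat K=\sum_iL_{s_i^{-1}}(f_i^2)$. For conformal $\eta$, we have $\eta(f^2(s\cdot g))=\eta(L_{s^{-1}}(f^2)g)$, and therefore
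\begin{equation}\label{eq:density}
\eta K=\widehat K\eta.
\end{equation}
The following transport lemma rests on a duality argument in the spirit of Tarski's theorem on invariant measures.

\begin{lemma}\label{lem:transport}
Assume that $\nu$ is the only conformal probability measure.
\begin{enumerate}
\item If $u,v\in C(X)_+$ and $\nu(u)<\nu(v)$, then there is a kernel $K$ with $K1=u$ and $\widehat K\leq v$.
\item Every kernel $K$ with $K1\leq1$ and $\widehat K\leq1$ is a partial sum of some $\mu\in P(G,C(X))$ with $\nu\mu=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $g\in C(X)_+$, let $\mathcal C(g)$ be the convex set of finite sums $\sum_sL_sg_s$ with $g_s\in C(X)_+$ and $\sum_sg_s\leq g$. If some $w=\sum_sL_sg_s$ in $\mathcal C(v)$ satisfies $w>u$ everywhere, then $K=\sum_sf_ssf_s$ with $f_s^2=(u/w)L_sg_s$ works.

Otherwise, separate $\mathcal C(v)$ from the open convex set $\{w:w>u\}$. We obtain $\eta\in P(X)$ with $\eta(w)\leq\eta(u)$ for all $w\in\mathcal C(v)$. Define
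\[
\widetilde\eta(g)=\sup\{\eta(w):w\in\mathcal C(g)\}\in[0,\infty]\qquad(g\in C(X)_+).
\]
This is monotone and positively homogeneous, and it is additive by the Riesz decomposition property. Moreover $\widetilde\eta\geq\eta$, and $\widetilde\eta\circ L_t=\widetilde\eta$ because $\mathcal C(L_tg)=\mathcal C(g)$. We have $\widetilde\eta(v)\leq\eta(u)<\infty$. Since $v\neq0$, minimality gives a finite sum $\sum_iL_{t_i}v$ which is strictly positive, so $\widetilde\eta(1)<\infty$. Thus $\widetilde\eta$ is a conformal measure, and $\widetilde\eta=c\nu$ for some $c\geq1$. But then $c\nu(v)\leq\eta(u)\leq c\nu(u)$, a contradiction.

(2) Put $u=1-K1$ and $v=1-\widehat K$. By \eqref{eq:density}, $\nu(u)=\nu(v)$. If this number is zero, take $\mu=K$. Otherwise use (1) to choose kernels $K_1,K_2,\dots$ with
\[
K_j1=2^{-j}u,\qquad\widehat K_j\leq v-\sum_{i<j}\widehat K_i.
\]
This is possible at each stage, since the function on the right is nonnegative and has integral $2^{1-j}\nu(u)$. Then $\mu=K+\sum_jK_j$ lies in $P(G,C(X))$, and $\nu\mu\leq\nu$. Both measures have mass one, so they are equal.
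\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
$(1)\implies(2)$ The statement on stabilizers is Proposition~\ref{prop:necessary}. Every finite partial sum $K$ of $\mu$ satisfies $\nu K\leq\nu$, so $\widehat K\leq1$. If $\eta\in P(X)$ is conformal, \eqref{eq:density} then gives $\eta\mu\leq\eta$. Hence $\eta$ is stationary, and $\eta=\nu$.

$(2)\implies(1)$ The restriction of $\nu$ to an invariant Borel set is conformal, so $\nu$ is ergodic. Write $\phi=\nu\circ\bE$. Let $a_1,\dots,a_r$ lie in the unit ball of $A$, and let $0<\delta<1/2$. By Proposition~\ref{prop:twosided}, there is $\sigma\in P_f(G,C(X))$ with
\[
\norm{\sigma a_j-\phi(a_j)}<\delta,\qquad\nu(|\widehat\sigma-1|)=\norm{\nu\sigma-\nu}<\delta^2.
\]
We correct $\sigma$ so that it preserves $\nu$.

First we cut off the excess mass. Put $\theta=1/\max(1,\widehat\sigma)$, and let $\sigma'$ be the kernel $a\mapsto\sigma(\theta^{1/2}a\theta^{1/2})$. Then $\nu\sigma'=\theta\widehat\sigma\nu\leq\nu$. The function $g=1-\sigma'1=\sigma(1-\theta)$ satisfies $0\leq g\leq1$ and
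\[
\nu(g)=\nu((\widehat\sigma-1)_+)<\delta^2.
\]

Next we make this loss uniformly small. The function $v=(1-g/\delta)_+$ has $\nu(v)>1-\delta$. By Lemma~\ref{lem:transport}(1), there is a kernel $K$ with $K1=1-\delta$ and $\widehat K\leq v$. Since $v\,(g-\delta)_+=0$, the nonnegative continuous function $K((g-\delta)_+)$ has integral zero by \eqref{eq:density}. So it vanishes, and $Kg\leq\delta$. The kernel $M=K\sigma'$ now satisfies
\[
\nu M\leq\nu\sigma'\leq\nu,\qquad1-2\delta\leq M1\leq1.
\]
By Lemma~\ref{lem:transport}(2), $M$ is a partial sum of some $\sigma''\in P(G,C(X))$ preserving $\nu$. As $\sigma''-M$ is completely positive, it has norm at most $2\delta$.

To estimate $\sigma''a_j$, let $\Phi=K\sigma$ and $h=1-\theta^{1/2}$. Then $\Phi(h)\leq\Phi(1-\theta)=Kg\leq\delta$. Since $a-\theta^{1/2}a\theta^{1/2}=ha+\theta^{1/2}ah$, inequality \eqref{eq:CS} gives $\norm{\Phi a_j-Ma_j}\leq2\sqrt\delta$. Also $\norm{\Phi a_j-\phi(a_j)}\leq2\delta$. Altogether,
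\[
\norm{\sigma''a_j-\phi(a_j)}\leq4\delta+2\sqrt\delta.
\]
By separability, there is thus a sequence $(\sigma_j)$ in $P(G,C(X))$ with $\nu\sigma_j=\nu$ and $\sigma_ja\to\phi(a)$ for all $a$.

For each $s\in G$, apply Lemma~\ref{lem:transport}(2) to a small positive multiple of $\delta_s$. A convex combination of the resulting measures, with positive weights, is a measure $\mu_0$ of full support preserving $\nu$. Proposition~\ref{prop:sum} now gives $\mu$ of full support which averages to some $\nu'$. Since $\nu\mu=\nu$, we have $\nu'=\nu$.
\end{proof}

For the finite sums in Theorem~\ref{thm:dirac}, we slow down an ordinary random walk near one point until no other stationary measure survives. This device is familiar from Stepanoff flows \cite{Oxt53}.

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
If $\mu$ averages to $\delta_x$, then $G_x$ is C*-simple by Proposition~\ref{prop:necessary}. Conversely, assume that $G_x$ is C*-simple, and let $a_1,\dots,a_r\in A$ and $\eps>0$. Put $b_j=a_j-\bE(a_j)(x)$. Each $\bE_x(b_j)$ has trace zero, so Powers averaging in $G_x$ gives $k\in P_f(G_x)$ which is good at $x$. Lemma~\ref{lem:patch}, with $C_1=\{x\}$, gives $\sigma$ with $\norm{\sigma b_j}<\eps$ and $\delta_x\sigma=\delta_x$. We may therefore apply Proposition~\ref{prop:sum}, with $\mu_0=\delta_e$, to a sequence of measures preserving $\delta_x$. The limit must be $\delta_x$.

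Now assume that $G_x$ is trivial. Let $m$ be the uniform measure on $S$, where we take $S=\{1\}$ if $G=\Z$. The $m$-stationary probability measures on $X$ form a compact set $\mathcal M$. The support of each is $G$-invariant, hence equal to $X$. We can thus find $u_j\in C(X)_+$, vanishing outside the ball of radius $1/j$ about $x$, with $u_j(x)\geq1$ and $\eta(u_j)\geq1$ for all $\eta\in\mathcal M$. The function
\[
h=\Big(2+\sum_ju_j\Big)^{-1}
\]
is continuous and vanishes exactly at $x$. It satisfies $h\leq1/2$ and $\sum_jhu_j\leq1$. Define
\[
\mu=\sqrt{1-h}\,e\,\sqrt{1-h}+\sum_{s\in S}\sqrt{h/|S|}\;s\;\sqrt{h/|S|}.
\]
If $\rho\in P(X)$ is $\mu$-stationary, then $h\rho$ is $m$-stationary. It follows that $\rho(hu_j)\geq\rho(h)$ for every $j$. Summing over $j$ forces $\rho(h)=0$, so $\rho=\delta_x$.

On $C(X)$ we have $\mu=\frac12(1+P)$ for a Markov operator $P$. The binomial expansion then shows that $\norm{\mu^{n+1}f-\mu^nf}\to0$ for $f\in C(X)$. So for any sequence of states $(\psi_n)$ on $A$, each cluster point $\psi$ of $(\psi_n\mu^n)$ restricts to a stationary measure, namely $\delta_x$. Hence $C(X)$ lies in the multiplicative domain of $\psi$, and Lemma~\ref{lem:local} gives $|\psi(b)|\leq\norm{\bE_x(b)}$ for all $b\in A$. As $G_x$ is trivial, this means that $\psi=\delta_x\circ\bE$. Since $(\psi_n)$ was arbitrary, $\mu^na\to\bE(a)(x)$ in norm for self-adjoint $a$, and hence for all $a$.
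\end{proof}

\section{Failure of unique stationarity}

We need two classical facts about extremally disconnected compact spaces. The first is Grothendieck's theorem \cite{Gro53} that on such a space $X$, every weak*-convergent sequence in $C(X)^*$ converges weakly. Its use in ergodic theory is well known; see Lotz \cite{Lot85}.

The second is Gleason's theorem \cite{Gle58}. Every compact Hausdorff space is the image of an extremally disconnected compact space, its \emph{Gleason cover}, under a continuous irreducible map, and homeomorphisms lift uniquely to this cover. Here \emph{irreducible} means that every nonempty open set contains a fibre. An irreducible extension of a minimal system is minimal, because a nonempty closed invariant set meets every fibre.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Suppose that $\mu$ has a unique stationary measure $\nu\in P(X)$. For every $x\in X$, the averages $\frac1n\sum_{j<n}\delta_x\mu^j$ converge weak* to $\nu$, since all their cluster points are stationary. By Grothendieck's theorem, they converge weakly. Each of them is carried by the countable set $Gx$, so $\nu(Gx)=1$. As this holds for all $x$, the space $X$ is a single countable orbit. By Baire's theorem it has an isolated point, so it is discrete and therefore finite, a contradiction.

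(2) Choose real numbers $(\theta_\alpha)_{\alpha<\omega_1}$ which, together with $1$, are linearly independent over $\mathbb Q$. The rotation of $\T=\mathbb R/\Z$ by $\theta_\alpha$ lifts to a minimal homeomorphism of the Gleason cover $\widetilde\T$. By (1), applied to $\mu=\delta_1$, this homeomorphism has two distinct invariant probability measures. Choose a metrizable intermediate factor $\widetilde\T\to Z_\alpha\to\T$ on which their images are still distinct. The map $Z_\alpha\to\T$ is irreducible.

Let $X=\prod_\alpha Z_\alpha$, with the diagonal action. This space has weight $\aleph_1$. The map $X\to\T^{\omega_1}$ is irreducible, as one sees on basic open sets. The rotation of $\T^{\omega_1}$ by $(\theta_\alpha)$ is free and minimal, so the same is true of $X$.

A measure $\mu\in P(\Z,C(X))$ has countably many nonzero coefficients, and each depends on only countably many coordinates. So we can write $X=X'\times Z_\alpha$ for some $\alpha$ with $\mu\in P(\Z,C(X'))$. Let $\nu\in P(X')$ be stationary, and let $\rho\in P(Z_\alpha)$ be invariant. For $f\in C(X')$ and $g\in C(Z_\alpha)$,
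\[
(\nu\times\rho)(\mu(f\otimes g))=\nu(\mu f)\rho(g)=\nu(f)\rho(g).
\]
Thus $\nu\times\rho$ is stationary, and there are at least two choices of $\rho$.

In both cases, composing with $\bE$ turns distinct stationary measures into distinct stationary states.
\end{proof}

\end{document}
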